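\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ctw}{\mathrm{ctw}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\pw}{\mathrm{pw}}
\newcommand{\Hom}{\#_p\mathrm{Hom}}
\newcommand{\LHom}{\#_p\mathrm{LHom}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\base}{base}

\title{Tight bounds for counting homomorphisms to every graph parameterized by cutwidth and treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Groenland, Mannens, Nederlof and Szil\'agyi [STACS'22] gave tight bounds for counting list $q$-colorings modulo a prime on graphs of small cutwidth. They asked whether matrix rank still governs the complexity when the clique $K_q$ is replaced by another graph $H$. We answer this for every $H$, with and without lists, for exact counting and modulo every prime. To each of these problems we associate explicit integers $r$ and $d$: the largest rank and the largest dimension of the (bi)adjacency matrix of a prime factor of a reduced form of $H$. We show:
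\begin{itemize}
\item The problem can be solved in time $r^{\ctw}n^{O(1)}$ and in time $d^{\tw}n^{O(1)}$.
\item If $r\geq 2$, then neither base can be lowered, assuming the Primal Pathwidth Strong Exponential Time Hypothesis (in its randomized form for modular counting).
\end{itemize}
The lower bounds follow from an unconditional statement. If $2^s$ is the optimal base for the corresponding counting version of SAT parameterized by pathwidth, then the optimal bases for cutwidth and pathwidth are exactly $r^s$ and $d^s$. In particular, our bounds are unaffected by the recently reported refutations of ETH.

Our main tool shows that on a prime factor \emph{every} function is realized by a gadget, modulo a prime or by interpolation.
\end{abstract}

\section{Introduction}
Many hard problems can be solved in time $c^kn^{O(1)}$ once the input graph is given with a decomposition of width $k$. The best possible $c$ measures how much information has to pass through one element of a separator. For treewidth and pathwidth this element is a vertex, and for \emph{cutwidth} it is an edge. The difference can be large: $q$-colorability can be decided in randomized time $2^{\ctw}n^{O(1)}$ for every $q$~\cite{JN}.

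For \emph{counting problems} an edge carries more information. The main theorem of Groenland, Mannens, Nederlof and Szil\'agyi~\cite{GMNS} concerns counting list $q$-colorings modulo a prime $p$, parameterized by cutwidth. It states that, under the Strong Exponential Time Hypothesis (SETH), the optimal base is $q-1$ if $p$ divides $q-1$, and $q$ otherwise. This number is the rank over $\F_p$ of the adjacency matrix of $K_q$. As colorings are homomorphisms to $K_q$, they asked what happens for other target graphs, such as paths and cycles.

There is now a second reason to revisit their theorem. Recent manuscripts by OpenAI and Anthropic report subexponential algorithms for $k$-SAT for every fixed $k$; see the accounts in~\cite{AfterETH,SH}. Such algorithms refute SETH in the form used in~\cite{GMNS}. We therefore look for a classification that is meaningful whichever hypotheses turn out to be true.

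\subsection{Our results}
Let $H$ be a fixed graph, possibly with loops, and let $p$ be a prime or $0$. The problem $\Hom(H)$ asks for the number of homomorphisms from a given simple graph $G$ to $H$ modulo $p$, where $p=0$ stands for exact counting. In $\LHom(H)$, every vertex of $G$ also has a list of allowed images. We write $\F=\F_p$ if $p$ is a prime and $\F=\Q$ if $p=0$.

We associate two integers $r\leq d$ to each of these problems; see Definition~\ref{def:rd} for the details. The \emph{matrix} of a connected graph is its biadjacency matrix if it is bipartite, and its adjacency matrix otherwise.
\begin{itemize}
\item With lists, $r$ is the largest rank over $\F$, and $d$ the largest number of distinct rows or of distinct columns, of the matrix of a component of $H$.
\item Without lists, we first merge twins into weighted vertices and eliminate automorphisms of order $p$. We then write each component as a direct product of prime factors, and take the same two maxima over the factors.
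\end{itemize}
For a problem $\Pi$ and a width measure $\mu$, let $\base_\mu(\Pi)$ be the infimum of all $c\geq1$ such that $\Pi$ can be solved in time $c^kn^{O(1)}$, given a decomposition of width $k$. Define $s_p\in[0,1]$ by $\base_{\pw}(\#_p\mathrm{SAT})=2^{s_p}$, where the pathwidth of a CNF formula is that of its primal graph.

\begin{theorem}\label{thm:main}
Let $H$ be any graph, let $p$ be a prime or $0$, and let $\Pi$ be $\Hom(H)$ or $\LHom(H)$, with associated integers $r$ and $d$.
\begin{itemize}
\item Given a decomposition of the respective width, $\Pi$ can be solved in time $r^{\ctw}n^{O(1)}$ and in time $d^{\tw}n^{O(1)}$.
\item Unconditionally, $\base_{\ctw}(\Pi)=r^{s_p}$ and $\base_{\pw}(\Pi)=d^{s_p}$.
\end{itemize}
\end{theorem}

The \emph{Primal Pathwidth SETH} (pw-SETH) of Lampis~\cite{Lampis} states that 3-SAT cannot be solved in time $(2-\eps)^{\pw}n^{O(1)}$ for any $\eps>0$. It follows from the version of SETH for clauses of unbounded size, which remains open~\cite{AfterETH,SH}.

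\begin{corollary}\label{cor:main}
Assume the pw-SETH, for randomized algorithms if $p>0$. If $r\geq2$, then for no $\eps>0$ can $\Pi$ be solved in time $(r-\eps)^{\ctw}n^{O(1)}$, $(d-\eps)^{\pw}n^{O(1)}$ or $(d-\eps)^{\tw}n^{O(1)}$.
\end{corollary}

The case of $K_q$ with lists gives the main theorem of~\cite{GMNS} under a weaker hypothesis. With lists, the answer to their question is thus that the rank always determines the base. Without lists this is only true after factorization. For example, the direct product $K_3\times K_3$ has rank $9$ over $\Q$, but $r=3$.

The difficulty in the lower bound is that it needs gadgets that control all colors at once, while $H$ is arbitrary and no lists are available. We do not construct these gadgets. Instead, we view the entries of the table of extension counts of a gadget as variables. A monomial in these variables counts homomorphisms to a product of prime factors. By unique factorization, different monomials give different products, and if all exponents are less than $p$ then these products have no automorphism of order $p$. Hence the monomials are linearly independent, and over $\F_p$ this forces every table to occur.

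\paragraph{Organization}
Section~\ref{sec:prelim} defines $r$ and $d$ and an intermediate problem. Section~\ref{sec:alg} gives the algorithms. Section~\ref{sec:lower} proves the gadget theorem and the lower bounds, and works out examples. Section~\ref{sec:conc} lists open questions. Proofs of the auxiliary lemmas are in the appendix.

\subsection{Related work}
\paragraph{Homomorphisms}
The graphs $H$ for which counting homomorphisms is hard were determined by Dyer and Greenhill~\cite{DG} for exact counting. Bulatov and Kazeminia~\cite{BK} did so modulo a prime, settling a conjecture of Faben and Jerrum~\cite{FJ}. Focke, Marx and Rz\k{a}\.zewski~\cite{FMR} found the optimal base for exact counting \emph{with} lists parameterized by treewidth, under the counting version of SETH; in that case our $d$ is their parameter $\mathrm{irr}(H)$. To our knowledge, no such classification was known without lists, modulo a prime, or for cutwidth. The work of~\cite{GMNS} was extended to the Tutte polynomial in~\cite{MN}.

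For the decision problem, Okrasa and Rz\k{a}\.zewski~\cite{OR} used prime factorization to obtain treewidth bounds whose tightness depends on two conjectures in algebraic graph theory. Partial results for cutwidth appear in~\cite{GMNPR}. For counting we need no such conjectures.

\paragraph{Methods}
From~\cite{GMNS} we take the idea of sending information along an edge by placing an inverse matrix in front of it. Equivalences with SAT parameterized by pathwidth were introduced by Lampis~\cite{Lampis}, who also suggested studying counting and parity versions.

The closest predecessor of our gadget theorem is in~\cite{BK}. There, automorphisms of direct powers are combined with M\"obius inversion to simulate primitive positive definable relations modulo $p$. We use similar ingredients, and the new point is that they yield all functions. The two ingredients, Lemmas~\ref{lem:indep} and~\ref{lem:product}, are variants of known results, and we prove them in the form we need.

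\section{Preliminaries}\label{sec:prelim}
\subsection{Notation and standard definitions}
We write $[n]=\{1,\dots,n\}$. An ordering of $V(G)$ has \emph{cutwidth} at most $k$ if at most $k$ edges leave each prefix. Pathwidth and treewidth have their usual meaning. A vertex with a loop is its own neighbor, and two vertices are \emph{twins} if they have the same neighborhood. We fix $H$, $p$ and $\Pi$ throughout, and hidden constants may depend on them.

\subsection{Targets, their factors and their ranks}
\begin{definition}
A \emph{target} $T$ is a non-empty graph without isolated vertices, possibly with loops, together with weights $w:V(T)\to\F\setminus\{0\}$ (positive if $p=0$) and a finite family $(L_i)$ of non-empty vertex sets called \emph{lists}. A target may be \emph{sided}, which means that it comes with an ordered bipartition $(X,Y)$ and that each list lies in one side. Otherwise we put $X=Y=V(T)$. Its \emph{matrix} $A$ is the $X\times Y$ adjacency matrix.
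\end{definition}

We only compare or multiply \emph{similar} targets: they are all sided or all unsided, their lists have the same index set, and corresponding lists lie on the same side. Isomorphisms preserve weights, sides and each list. A \emph{pointed} target $(T,a)$ also has a tuple $a$ of vertices, which isomorphisms must preserve; in similar pointed targets these tuples have the same length and sides. We write $w(a)$ for the product of the weights of the entries of $a$.

The \emph{product} $T\times T'$ has sides $X\times X'$ and $Y\times Y'$, matrix $A\otimes A'$, weights $w(x)w'(x')$ and lists $L_i\times L_i'$. Tuples of pointed targets are paired entry by entry.

A target is \emph{basic} if it is twin-free, connected, and sided or non-bipartite. Equivalently, $A$ has distinct rows and distinct columns, and the real matrix $(AA^\top)^n$ is entrywise positive for all large $n$. Hence a product is basic if and only if its factors are. A basic target is \emph{trivial} if $|X|=1$, or equivalently $|Y|=1$. It is \emph{prime} if it is non-trivial and not isomorphic to a product of two non-trivial targets. By induction, every non-trivial basic target is a product of primes. The matrix of a prime has rank at least $2$ over any field, as it has two distinct non-zero $0/1$ rows.

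\begin{definition}
A \emph{gadget} $\Gamma$ is a non-empty simple graph without isolated vertices, with a (possibly empty) sequence of distinct, pairwise non-adjacent \emph{terminals}. Each other vertex may carry a list index. For sided targets, $\Gamma$ also has a bipartition consistent with the list indices. We put
\[
Z_T(\Gamma;a)=\sum_{\phi}\ \prod_{v\text{ not a terminal}}w(\phi(v)),
\]
summing over the homomorphisms $\phi:\Gamma\to T$ that respect sides and lists and send the terminals to $a$.
\end{definition}

Let $\Gamma\Gamma'$ be obtained by gluing two gadgets along their terminals. Then
\begin{equation}\label{eq:mult}
Z_T(\Gamma\Gamma';a)=Z_T(\Gamma;a)Z_T(\Gamma';a),\qquad
Z_{T\times T'}(\Gamma;(a,a'))=Z_T(\Gamma;a)Z_{T'}(\Gamma;a').
\end{equation}

The \emph{reduced form} $H_p$ is obtained from $H$, with all weights $1$, by applying the following rules for as long as possible.
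\begin{enumerate}
\item Delete an isolated vertex.
\item Merge two twins and add their weights. Delete the new vertex if the sum is $0$ in $\F$.
\item If $p>0$ and there is a weight-preserving automorphism of order $p$, keep only its fixed points.
\end{enumerate}
If $G$ has no isolated vertices, each rule preserves the weighted number of homomorphisms from $G$ as an element of $\F$. For the third rule, due to~\cite{FJ}, the homomorphisms that are lost form orbits of size $p$ and constant weight. By Cauchy's theorem, $|\Aut(H_p)|\neq0$ in $\F$.

\begin{definition}\label{def:rd}
The \emph{components of $\Pi$} are the following basic targets, where bipartite graphs are regarded as sided.
\begin{itemize}
\item For $\Hom(H)$, they are the components of $H_p$, with no lists.
\item For $\LHom(H)$, they are the components of $H$ other than isolated vertices, restricted to one vertex from each twin class. All weights are $1$, and all non-empty subsets of a side are lists.
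\end{itemize}
Over all prime factors of the non-trivial components of $\Pi$, let $r$ be the maximum rank of the matrix over $\F$ and let $d$ be the maximum of $|X|$ and $|Y|$. If there are no such components, let $r=d=1$.
\end{definition}

In the list version every non-trivial component is prime, since a list $\{(x,y),(x',y')\}$ with $x\neq x'$ and $y\neq y'$ is not a product set.

The first of our two structural lemmas goes back to Lov\'asz~\cite{Lovasz}, and modular versions appear in~\cite{FJ,GLS}. Our proof follows the pigeonhole and Vandermonde approach of Cai and Govorov~\cite{CG}.

\begin{lemma}\label{lem:indep}
Let $(T_1,a_1),\dots,(T_n,a_n)$ be similar, pairwise non-isomorphic, twin-free pointed targets with $|\Aut(T_i,a_i)|\neq0$ in $\F$. Then the functions $\Gamma\mapsto Z_{T_i}(\Gamma;a_i)$ are linearly independent over $\F$. If all $T_i$ are connected, this already holds on connected gadgets.
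\end{lemma}

For non-bipartite graphs the second lemma is due to McKenzie and D\"orfler (see~\cite{HIK}). Bipartite graphs and additional relations are treated in~\cite{BK}.

\begin{lemma}\label{lem:product}
Let $\phi:P_1\times\dots\times P_s\to Q_1\times\dots\times Q_t$ be an isomorphism between products of primes. Then there are a bijection $\pi:[s]\to[t]$ and bijections $\phi_i:V(P_i)\to V(Q_{\pi(i)})$ such that $\phi(x)_{\pi(i)}=\phi_i(x_i)$ for all vertices $x$ and all $i$.
\end{lemma}

Both proofs are in Appendix~\ref{app:prelim}. By Lemma~\ref{lem:indep}, $H_p$ is unique up to isomorphism. By Lemma~\ref{lem:product}, the matrices of the prime factors are unique up to reordering rows and columns. So $r$ and $d$ are well-defined.

\subsection{Programs}
Both directions of Theorem~\ref{thm:main} pass through the following problem.

\begin{definition}
A \emph{$q$-program} of \emph{width} $k$ has $k$ registers with values in $[q]$ and gates $g=1,\dots,N$. Gate $g$ consists of a tuple $I_g$ of distinct registers and a matrix $M_g$ over $\F$ with rows and columns indexed by $[q]^{I_g}$. Every register is used by some gate. The \emph{value} of the program is
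\[
\sum_{x_0,\dots,x_N}\ \prod_{g=1}^N M_g\big[x_{g-1}|_{I_g},\,x_g|_{I_g}\big],
\]
summing over all $x_0,\dots,x_N\in[q]^k$ such that $x_{g-1}$ and $x_g$ agree outside $I_g$ for all $g$.
\end{definition}

The matrices always come from a fixed finite set $\M$, on which hidden constants may depend. The value can then be computed in time $q^kN^{O(1)}$ by updating a vector indexed by $[q]^k$. Let $\beta(q,\M)$ be the optimal base of this problem with respect to the width, and let $\beta(q)=\sup_{\M}\beta(q,\M)$.

\begin{lemma}\label{lem:prog}
For all $q\geq2$ we have $\beta(q)=q^{s_p}$. Moreover, the pw-SETH implies $s_0=1$, and its randomized version implies $s_p=1$ for all primes $p$.
\end{lemma}

This is a counting analogue of a result of Lampis~\cite{Lampis}. It is proved in Appendix~\ref{app:prelim}.

\section{Algorithm for counting homomorphisms}\label{sec:alg}
The following result gives the upper bounds of Theorem~\ref{thm:main}.

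\begin{theorem}\label{thm:upper}
The problem $\Pi$ can be solved in time $d^{\tw}n^{O(1)}$, and in polynomial time if $r=1$. If $r\geq2$, there are polynomial-time Turing reductions from instances of cutwidth $k$ to $r$-programs of width $k+O(1)$, and from instances of pathwidth $k$ to $d$-programs of width $k+1$.
\end{theorem}
\begin{proof}
We may assume that $G$ is connected and has an edge. The answer is then a sum over the components $C$ of $\Pi$ and, if $C$ is sided, over the at most two ordered bipartitions of $G$. A term with $C$ trivial is a product of vertex weights. Without lists, every other term is a product over the prime factors of $C$ by~\eqref{eq:mult}. With lists, we give color $a$ at vertex $v$ a weight equal to the number of vertices of the twin class of $a$ in the list of $v$. In both cases it suffices to compute
\begin{equation}\label{eq:sum}
\sum_\phi\ \prod_{v\in V(G)}w_v(\phi(v))\prod_{(u,v)\in E(G)}A[\phi(u),\phi(v)].
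\end{equation}
Here $A$ is a fixed $X\times Y$ matrix of rank at most $r$ with $|X|,|Y|\leq d$, the functions $w_v$ come from a fixed finite set, and $\phi$ ranges over the maps that respect sides. Edges are oriented from $X$ to $Y$, or arbitrarily in the unsided case.

The usual dynamic programming over a tree decomposition computes~\eqref{eq:sum} in time $d^{\tw}n^{O(1)}$. On a path decomposition, it is a $d$-program that stores the color of each vertex of the current bag in one register.

For cutwidth we move the states to the edges, as in edge coloring models~\cite{Szegedy}. Write $A=UV^\top$, where $U$ and $V$ have $r$ columns. For an edge $e=(u,v)$ put $U_{e,u}=U$ and $U_{e,v}=V$. Then~\eqref{eq:sum} equals
\[
\sum_{i\in[r]^{E(G)}}\ \prod_{v\in V(G)}\ \sum_a w_v(a)\prod_{e\ni v}U_{e,v}[a,i_e].
\]
Our program has $k$ edge registers, and $O(1)$ registers that can together store a color. A free register holds the value $1$, and the first gates force all registers to be free. For each vertex $v$, in the given order, we do the following.
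\begin{enumerate}
\item Store an arbitrary color $a$, with factor $w_v(a)$.
\item For each edge $e$ to an earlier vertex, read $i_e$ and free its register, with factor $U_{e,v}[a,i_e]$.
\item For each edge $e$ to a later vertex, write an arbitrary $i_e$ to a free edge register, with factor $U_{e,v}[a,i_e]$.
\item Free the color registers.
\end{enumerate}
Each operation is a gate from a fixed finite set. At any time the stored edges all lie in the cut just before $v$, or all lie in the cut just after $v$, so $k$ edge registers suffice.
\end{proof}

\section{Lower bounds}\label{sec:lower}
In this section we reverse the reductions of Theorem~\ref{thm:upper}. Let $C=P_1\times\dots\times P_m$ be the prime factorization of a non-trivial component of $\Pi$. We denote the sides, matrix and weights of $P_j$ by $X_j$, $Y_j$, $A_j$ and $w_j$. Let $c=(c_1,\dots,c_h)$ list all vertices of $C$, and let $c^j$ be the projection of this tuple to $P_j$.

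\subsection{Controlling the number of extensions}
We consider connected gadgets with $h+\ell$ terminals. The first $h$ terminals form the \emph{frame}, which will be sent to $c$. The other $\ell$ are the \emph{ports}. Fix $\ell$ and the side of each port. Let $I$ be the set of pairs $(j,y)$, where $j\in[m]$ and $y$ is an $\ell$-tuple of vertices of $P_j$ on these sides. The \emph{profile} of a gadget $\Gamma$ is the vector $z(\Gamma)\in\F^I$ given by
\[
z_{j,y}(\Gamma)=Z_{P_j}(\Gamma;c^j,y).
\]

\begin{theorem}\label{thm:gadget}
If $p>0$, then every vector in $\F^I$ is the profile of a connected gadget. If $p=0$, then no non-zero polynomial over $\Q$ vanishes on the profiles of all connected gadgets.
\end{theorem}
\begin{proof}
Consider the vectors $e\in\mathbb{Z}_{\geq0}^I$, with all entries less than $p$ if $p>0$. Let $(T_e,a_e)$ be the product that contains $e_{j,y}$ copies of the pointed target $(P_j,(c^j,y))$ for each $(j,y)\in I$. For $e=0$ we take the trivial target with weights $1$. All $T_e$ are basic, and by~\eqref{eq:mult},
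\[
Z_{T_e}(\Gamma;a_e)=z(\Gamma)^e:=\prod_{i\in I}z_i(\Gamma)^{e_i}.
\]

Only $T_0$ is trivial. For non-zero $e,e'$, let $\phi:(T_e,a_e)\to(T_{e'},a_{e'})$ be an isomorphism. By Lemma~\ref{lem:product}, it matches the factors and acts on each of them separately. Suppose that it maps a factor with index $(j,y)$ to a factor with index $(j',y')$ by the bijection $\psi$. Then $\psi(c^j)=c^{j'}$ and $\psi(y)=y'$. The first equation says that $\psi(x_j)=x_{j'}$ for every vertex $x$ of $C$. The coordinates of $x$ vary independently and each takes at least two values, so $j=j'$. Hence $\psi$ is the identity and $y=y'$.

It follows that $e=e'$ and that $\phi$ only permutes factors with the same index. So the pointed targets $(T_e,a_e)$ are pairwise non-isomorphic, and $|\Aut(T_e,a_e)|=\prod_i e_i!$ is non-zero in $\F$. By Lemma~\ref{lem:indep}, the monomials $z(\Gamma)^e$ are linearly independent functions on connected gadgets.

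For $p=0$ this is the claim. For $p>0$ and $f\in\F^I$, the non-zero polynomial
\[
\prod_{i\in I}\big(1-(z_i-f_i)^{p-1}\big)
\]
has degree less than $p$ in each variable, so it is non-zero on some profile. That profile must be $f$.
\end{proof}

For exact counting we turn this into an interpolation statement. Fix finitely many \emph{types}, each with its own number and sides of ports. A \emph{system} consists of one connected gadget of each type, and its profile is the concatenation of their profiles.

\begin{lemma}\label{lem:interp}
Let $p=0$ and fix a rational vector $f$ with the same index set as the profile of a system. Given $D$, we can compute in time $D^{O(1)}$ systems $\Sigma_t$ and rationals $\lambda_t$ such that $Q(f)=\sum_t\lambda_tQ(z(\Sigma_t))$ for every polynomial $Q$ of degree at most $D$. Each gadget of each $\Sigma_t$ is glued together from \emph{pieces}, which are connected gadgets from a fixed finite set.
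\end{lemma}

The proof is in Appendix~\ref{app:lower}. It remains to send the frame to $c$, which is a standard pinning argument (compare~\cite{GLS,BK}).

\begin{lemma}\label{lem:pin}
Let $G$ be a connected gadget whose terminals form a frame. Then $Z_C(G;c)$ can be computed from $O(1)$ instances of $\Pi$, each obtained from $G$ by adding $O(1)$ vertices and edges.
\end{lemma}
\begin{proof}
With lists, $C$ is an induced subgraph of $H$. We give the $i$th terminal the list $\{c_i\}$, and give every other vertex without a list its side of $C$.

Without lists, let $T=H_p$, viewed as an unsided target. Since $G$ is connected, $Z_C(G;c)=Z_T(G;c)$. Let $O$ be the orbit of $c$ under $\Aut(T)$. Every subgroup of $\Aut(T)$ has non-zero order in $\F$, so Lemma~\ref{lem:indep} applies to the pointed targets $(T,a)$, with one $a\in V(T)^h$ from each orbit. Hence there are fixed gadgets $\Lambda_i$ and scalars $\mu_i$ such that $\sum_i\mu_iZ_T(\Lambda_i;a)$ is $1$ for $a\in O$ and $0$ otherwise. In $\F$ we get
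\[
\sum_i\mu_i\hom(G\Lambda_i,H)=\sum_{a}w(a)Z_T(G;a)\sum_i\mu_iZ_T(\Lambda_i;a)=|O|\,w(c)\,Z_T(G;c).
\]
As $|O|$ divides $|\Aut(T)|$, we can divide by $|O|\,w(c)$.
\end{proof}

\subsection{Reduction for counting homomorphisms}
\begin{theorem}\label{thm:lower}
Let $r\geq2$. For every finite set $\M$ of matrices, there is a polynomial-time Turing reduction from $r$-programs of width $k$ over $\M$ to instances of $\Pi$ with a given ordering of cutwidth $k+O(1)$. The same holds for $d$-programs and pathwidth.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:pin}, it suffices to reduce to computing $Z_C(G;c)$ for connected gadgets $G$ of width $k+O(1)$. We start with cutwidth.

\medskip\noindent\emph{The construction.}
Choose $C$ and order its factors so that $A_1$ has rank $r$. Choose $R\subseteq X_1$ and $S\subseteq Y_1$ of size $r$ such that $B=A_1[R,S]$ is invertible, and identify $S$ with $[r]$. For each $j\geq2$, choose adjacent vertices $a_j\in X_j$ and $b_j\in Y_j$.

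Consider a program with $N$ gates. Let $J_g$ be the set of registers of $I_g$ that are used again after gate $g$. The \emph{type} of $g$ consists of $M_g$ and the positions of $J_g$ in $I_g$, so there are $O(1)$ types. The graph $G$ consists of the following.
\begin{itemize}
\item One frame, whose vertices are the terminals of $G$.
\item For each gate $g$, \emph{in-ports} $u_{g,i}$ for $i\in I_g$ on side $Y$, and \emph{out-ports} $v_{g,i}$ for $i\in J_g$ on side $X$.
\item For each $i\in J_g$ an edge $v_{g,i}u_{g',i}$, called a \emph{wire}, where $g'$ is the next gate that uses $i$.
\item For each gate $g$, a copy of a connected gadget $\Gamma_g$ attached to the frame and the ports of $g$. This gadget depends only on the type of $g$.
\end{itemize}
By~\eqref{eq:mult}, we have
\begin{equation}\label{eq:Q}
Z_C(G;c)=\prod_{j=1}^m\ \sum_{\phi}\ \prod_{\text{ports }v}w_j(\phi(v))\prod_{\text{wires }vu}A_j[\phi(v),\phi(u)]\ \prod_{g=1}^Nz_{j,\phi_g}(\Gamma_g),
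\end{equation}
where $\phi$ maps the ports to their sides of $P_j$, and $\phi_g$ is its restriction to the ports of $g$. The right-hand side is a polynomial $Q$ of degree at most $mN$ in the profile of the system of gadgets.

We now describe the profile $f$ that we would like to have. For $s\in S^{I_g}$ on the in-ports and $t\in R^{J_g}$ on the out-ports of $g$, put
\[
f^g_{1,(s,t)}=\frac{1}{w_1(s)w_1(t)}\sum_{y\in S^{I_g}}M_g[s,y]\prod_{i\in J_g}B^{-1}[y_i,t_i].
\]
For $j\geq2$, put $f^g_{j,(s,t)}=1/(w_j(s)w_j(t))$ if all entries of $s$ are $b_j$ and all entries of $t$ are $a_j$. All other entries of $f$ are $0$.

When we substitute $f$ in~\eqref{eq:Q}, the weights of the ports cancel. Each factor with $j\geq2$ has one non-zero term and equals $1$. For $j=1$, summing over the color $t_i$ of the out-port of a wire gives $\sum_{t_i\in R}B^{-1}[y_i,t_i]B[t_i,s_i']$, where $s_i'\in S$ is the color of its in-port. This is $1$ if $y_i=s_i'$ and $0$ otherwise. Thus every gate reads the values that were last written to its registers, and $Q(f)$ is the value of the program.

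\medskip\noindent\emph{Cutwidth for $p>0$.}
Theorem~\ref{thm:gadget} provides fixed gadgets with profile $f$, but the frame has large degree. We therefore use $N+1$ frames, of which the first consists of the terminals of $G$. The gadget of gate $g$ uses frame $g$, and has the vertices of frame $g+1$ as $h$ additional ports. By Theorem~\ref{thm:gadget}, we can choose it so that its profile at $(j,(s,t,y))$ is $f^g_{j,(s,t)}/w_j(c^j)$ if $y=c^j$, and $0$ otherwise.

Consider a map from all frames and ports to $P_j$ that sends the first frame to $c^j$. If frame $g+1$ is the first one that is not sent to $c^j$, then the gadget of gate $g$ contributes a factor $0$. In the remaining terms the weights of the new frames cancel. So $Z_C(G;c)=Q(f)$.

We order the vertices gate by gate. A cut is crossed by the edges of at most two gadgets, by at most two wires for each register of the current gate, and by at most one wire for each other register. The cutwidth is therefore $k+O(1)$.

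\medskip\noindent\emph{Cutwidth for $p=0$.}
By Lemma~\ref{lem:interp} with $D=mN$, it suffices to compute $Z_C(G;c)$ for polynomially many graphs $G$ as in the original construction, in which each gadget is glued from polynomially many pieces. Only the frame and the ports have large degree. In Appendix~\ref{app:lower} we split these vertices by a second interpolation, which gives cutwidth $k+O(1)$.

\medskip\noindent\emph{Pathwidth.}
Now choose $P_1$ with a side of size $d$, and place all ports on that side. Let $R=S$ be that side, identified with $[d]$, let $B$ be the identity matrix, and let $a_j=b_j$ be any vertex on the corresponding side of $P_j$. Instead of adding a wire, we identify its two ends. Each port is then an in-port of exactly one gate, so in the definition of $f$ we divide only by $w_j(s)$. As before, $Q(f)$ is the value of the program.

We obtain $Q(f)$ from Theorem~\ref{thm:gadget} if $p>0$, in which case each gadget is a single piece, and from Lemma~\ref{lem:interp} if $p=0$. Going through the gates in order, we create one bag for each piece. It contains the piece with its terminals, and the at most $k$ ports that are shared by an earlier and a later gate. This is a path decomposition of width $k+O(1)$.
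\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}]
The running times follow from Theorem~\ref{thm:upper}, which also covers the case $r=d=1$. Otherwise $r,d\geq2$, and Theorems~\ref{thm:upper} and~\ref{thm:lower} give $\base_{\ctw}(\Pi)=\beta(r)$ and $\base_{\pw}(\Pi)=\beta(d)$. Now apply Lemma~\ref{lem:prog}, and note that a path decomposition is a tree decomposition.
\end{proof}

Our reductions run in polynomial time for every width. They therefore also give a short proof of the hardness parts of the dichotomies in~\cite{DG,BK}.

\subsection{Corollaries}
We first return to colorings. For $q\geq3$, the matrix of $K_q$ has rank $q-1$ if $p$ divides $q-1$, and rank $q$ otherwise. This gives the bounds of~\cite{GMNS} for list colorings.\footnote{For $(p,q)=(2,3)$, the argument in~\cite{GMNS} passes through list $2$-coloring, which is easy. Our proof covers this case as well.} Their reduction from list colorings to essentially distinct colorings preserves the count and adds $O(q^2)$ to the cutwidth, so our lower bounds hold for that problem too. Next we treat cliques, paths and cycles without lists.

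\begin{corollary}
For $\Hom(H)$, the integer $r$ in Theorem~\ref{thm:main} takes the following values.
\begin{itemize}
\item Let $H=K_q$ and $q_0=q\bmod p$, where $q_0=q$ if $p=0$. Then $r=q_0$ if $q_0\geq3$, and $r=1$ otherwise.
\item Let $H$ be the path on $t\geq4$ vertices. Then $r=1$ if $p=2$, and $r=\lfloor t/2\rfloor$ otherwise.
\item Let $H$ be the cycle on $t\geq5$ vertices. Then $r=1$ if $p$ divides $2t$. Otherwise, $r=t$ if $t$ is odd, $r=t/2$ if $t\equiv2\pmod4$, and $r=t/2-1$ if $t\equiv0\pmod4$.
\end{itemize}
\end{corollary}
\begin{proof}
Cyclic permutations of $p$ colors reduce $K_q$ to $K_{q_0}$. For $q_0\geq3$ this graph is reduced and has full rank. It is also prime: if it were a product of two non-trivial factors, then all vertices of both factors would have loops.

A path with $p=2$, or a cycle with $p$ dividing $2t$, has an automorphism of order $p$ whose fixed points span no edge. In the other cases $H_p=H$. Every non-trivial basic target has a vertex of degree at least $2$ in $X$, so a product of two has a vertex of degree at least $4$. Hence $H$ is prime.

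The matrix of a path is bidiagonal and has full rank. Up to reordering, the matrix of a cycle is the identity plus a cyclic shift, of order $n=t$ for odd $t$ and $n=t/2$ for even $t$. Its kernel has dimension $1$ if $(-1)^n=1$ in $\F$, and dimension $0$ otherwise.
\end{proof}

With lists, we can also handle every composite modulus.

\begin{corollary}
Let $M\geq2$, and let $r^*$ be the largest value of $r$ for $\LHom(H)$ over the primes $p$ dividing $M$. List homomorphisms to $H$ can be counted modulo $M$ in time $(r^*)^{\ctw}n^{O(1)}$. If $r^*\geq2$, this base is optimal under the randomized pw-SETH.
\end{corollary}
\begin{proof}
The lower bound follows from Corollary~\ref{cor:main}. If $r^*=1$, all components are trivial and the problem is easy. Otherwise, by the Chinese remainder theorem, it suffices to compute~\eqref{eq:sum} modulo a prime power $p^e$ dividing $M$. Write $A=UV^\top+pA'$ with integer matrices, where $U$ and $V$ have $r^*$ columns, and expand the product over the edges. Only terms in which fewer than $e$ edges use $pA'$ survive. We enumerate these edges and the colors of their ends. This leaves $n^{O(1)}$ sums of the form~\eqref{eq:sum} on subgraphs of $G$ with matrix $UV^\top$, and the program of Theorem~\ref{thm:upper} evaluates them over $\mathbb{Z}/p^e\mathbb{Z}$.
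\end{proof}

\section{Conclusion}\label{sec:conc}
We determined the optimal base for counting homomorphisms and list homomorphisms to every graph, parameterized by cutwidth or pathwidth, in terms of a single constant $s_p$ that does not depend on the graph. The statement $s_p=1$ remains a hypothesis. For treewidth our bounds are tight if $s_p=1$, and unconditionally they place the base between $d^{s_p}$ and $d$. We end with two questions.
\begin{itemize}
\item What happens without lists modulo a prime power? A twin class whose size is divisible by $p$ can then no longer be deleted.
\item What is the optimal base if the matrix may have arbitrary entries in $\F$? Lemma~\ref{lem:product} fails in this generality, for instance for Kronecker powers of the $2\times2$ Hadamard matrix.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{BK} A.~A. Bulatov and A.~Kazeminia. Complexity classification of counting graph homomorphisms modulo a prime number. In \emph{STOC}, 2022. arXiv:2106.04086.

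\bibitem{CG} J.-Y. Cai and A.~Govorov. On a theorem of Lov\'asz that $\hom(\cdot,H)$ determines the isomorphism type of $H$. In \emph{ITCS}, 2020.

\bibitem{DG} M.~Dyer and C.~Greenhill. The complexity of counting graph homomorphisms. \emph{Random Structures \& Algorithms}, 17:260--289, 2000.

\bibitem{FJ} J.~Faben and M.~Jerrum. The complexity of parity graph homomorphism: an initial investigation. \emph{Theory of Computing}, 11:35--57, 2015.

\bibitem{FMR} J.~Focke, D.~Marx and P.~Rz\k{a}\.zewski. Counting list homomorphisms from graphs of bounded treewidth: tight complexity bounds. In \emph{SODA}, 2022. arXiv:2107.06889.

\bibitem{GLS} A.~G\"obel, J.~A.~G. Lagodzinski and K.~Seidel. Counting homomorphisms to trees modulo a prime. arXiv:1802.06103, 2018.

\bibitem{GMNPR} C.~Groenland, I.~Mannens, J.~Nederlof, M.~Piecyk and P.~Rz\k{a}\.zewski. Towards tight bounds for the graph homomorphism problem parameterized by cutwidth via asymptotic matrix parameters. In \emph{ICALP}, 2024. arXiv:2312.03859.

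\bibitem{GMNS} C.~Groenland, I.~Mannens, J.~Nederlof and K.~Szil\'agyi. Tight bounds for counting colorings and connected edge sets parameterized by cutwidth. In \emph{STACS}, 2022. arXiv:2110.02730.

\bibitem{HIK} R.~Hammack, W.~Imrich and S.~Klav\v{z}ar. \emph{Handbook of Product Graphs}. CRC Press, second edition, 2011.

\bibitem{JN} B.~M.~P. Jansen and J.~Nederlof. Computing the chromatic number using graph decompositions via matrix rank. \emph{Theoretical Computer Science}, 795:520--539, 2019.

\bibitem{AfterETH} M.~Kundu, F.~Panolan, S.~Saurabh, J.~Xue and M.~Zehavi. After ETH: foundations of subexponential parameterized algorithms. arXiv:2612.03668, 2026.

\bibitem{Lampis} M.~Lampis. The primal pathwidth SETH. In \emph{SODA}, 2025. arXiv:2403.07239.

\bibitem{Lovasz} L.~Lov\'asz. Operations with structures. \emph{Acta Math. Acad. Sci. Hungar.}, 18:321--328, 1967.

\bibitem{MN} I.~Mannens and J.~Nederlof. A fine-grained classification of the complexity of evaluating the Tutte polynomial on integer points parameterized by treewidth and cutwidth. In \emph{ESA}, 2023. arXiv:2307.01046.

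\bibitem{SH} MIT Hardness Group, J.~Brunner, E.~D. Demaine, F.~Frei, T.~Gomez, M.~Hecher, J.~Li and J.~Lynch. ETH is dead, long live SH. arXiv:2611.02650, 2026.

\bibitem{MVV} K.~Mulmuley, U.~V. Vazirani and V.~V. Vazirani. Matching is as easy as matrix inversion. \emph{Combinatorica}, 7:105--113, 1987.

\bibitem{OR} K.~Okrasa and P.~Rz\k{a}\.zewski. Fine-grained complexity of the graph homomorphism problem for bounded-treewidth graphs. \emph{SIAM J. Comput.}, 50:487--508, 2021.

\bibitem{Szegedy} B.~Szegedy. Edge coloring models and reflection positivity. \emph{J. Amer. Math. Soc.}, 20:969--988, 2007.
\end{thebibliography}

\appendix
\section{Proofs omitted from Section~\ref{sec:prelim}}\label{app:prelim}
\subsection{Proof of Lemma~\ref{lem:indep}}
Suppose that $\sum_i\gamma_iZ_{T_i}(\Gamma;a_i)=0$ for all (connected) gadgets $\Gamma$. After dropping terms, we may assume that all $\gamma_i$ are non-zero. Let $(T,a)=(T_1,a_1)$ have the largest number of vertices, say $\nu$, and let $w$ be its weight function.

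Let $M=(M_v)_{v\in V(T)}$ be integers larger than $\nu$. We form a set $U$ of copies of vertices of $T$, and write $\pi(u)$ for the original of $u\in U$. The set contains $M_v$ \emph{plain} copies of each $v$, one \emph{test} copy $u_{v,l}$ for each list $L_l$ on the side of $v$, and one \emph{terminal} copy of each entry of $a$. For $(T',a')$ among our pointed targets, call a map $\phi:U\to V(T')$ \emph{good} if it respects sides, sends the terminals to $a'$, and satisfies the following.
\begin{enumerate}
\item For distinct $u,u'$ that are not both terminals, $\phi(u)\phi(u')$ is an edge if and only if $\pi(u)\pi(u')$ is.
\item We have $\phi(u_{v,l})\in L_l'$ if and only if $v\in L_l$.
\end{enumerate}
Let $S_M(T',a')$ be the sum, over all good maps, of the product of the weights of the images of the non-terminals.

Write the indicator of each negative condition as $1$ minus the indicator of the positive one, and expand. (In the sided case, pairs on the same side need no condition.) This expresses $S_M(T',a')$ as an integer combination of values $Z_{T'}(\Gamma;a')$, where the gadgets and coefficients do not depend on $(T',a')$. Each $\Gamma$ has vertex set $U$ and contains all edges required by the first condition. So it has no isolated vertices, and it is connected if $T$ is. Therefore
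\begin{equation}\label{eq:SM}
\sum_i\gamma_iS_M(T_i,a_i)=0\qquad\text{for all }M.
\end{equation}

Let $\phi$ be good. Since $M_v>|V(T')|$, two plain copies of $v$ have the same image, which we call $\psi(v)$. By the first condition, $\psi$ preserves adjacency and non-adjacency, including loops. As $T$ is twin-free, $\psi$ is injective, and so it is bijective by the choice of $T$. For every $u\in U$ and $v\in V(T)$, some plain copy $u'\neq u$ of $v$ has image $\psi(v)$. Hence $\phi(u)$ and $\psi(\pi(u))$ have the same neighbors. As $T'$ is twin-free, $\phi=\psi\circ\pi$.

Thus good maps correspond exactly to the bijections $\psi$ that are isomorphisms $(T,a)\to(T',a')$ when weights are ignored. Such a $\psi$ contributes $\prod_vw'(\psi(v))^{M_v+\tau_v}$, where $\tau_v$ is the number of test copies of $v$. For distinct vectors $\omega\in(\F\setminus\{0\})^{V(T)}$, the functions $M\mapsto\prod_v\omega_v^{M_v+\tau_v}$ are linearly independent, by the Vandermonde determinant in each coordinate. The coefficient of $\omega=w$ in~\eqref{eq:SM} collects the weight-preserving isomorphisms, so it equals $\gamma_1|\Aut(T,a)|\neq0$. This is a contradiction.\qed

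\subsection{Proof of Lemma~\ref{lem:product}}
We identify both products with one target $T$ through $\phi$, so each vertex has $P$-coordinates and $Q$-coordinates. We first define a metric that is additive in both. We then adapt the convexity argument known for Cartesian products of graphs (see~\cite{HIK}).

\paragraph{An additive metric}
Here we work over the reals, whatever $p$ is. Fix $n\geq1$ such that $K=(AA^\top)^n$ is entrywise positive, and for $x,x'\in X$ put
\[
\delta(x,x')=\log\frac{K[x,x]\,K[x',x']}{K[x,x']^2}.
\]
The matrix $K$ is positive semidefinite and has the same kernel as $A^\top$. By the Cauchy--Schwarz inequality, $\delta(x,x')\geq0$, with equality only if rows $x$ and $x'$ of $A$ are proportional, that is, only if $x=x'$. Let $\rho$ be the shortest path metric of the complete graph on $X$ with edge lengths $\delta$.

In any factorization of $T$, the matrix $K$ is the Kronecker product of the corresponding matrices of the factors. So $\delta$ is the sum of the corresponding functions of the factors. The same holds for $\rho$, since paths can be projected to the factors and coordinates can be changed one at a time.

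Say that $z$ is \emph{between} $x$ and $x'$ if $\rho(x,z)+\rho(z,x')=\rho(x,x')$. By the triangle inequality, this holds if and only if it holds in each coordinate, in either factorization.

\paragraph{Lines}
Fix $i$, and let $X_i$ be the side $X$ of $P_i$. Write the vertices of $X$ as $(a,x)$, where $a\in X_i$ and $x$ consists of the other $P$-coordinates. A \emph{line} $X_i\times\{x\}$ contains every vertex between two of its members. In particular, it contains every vertex obtained by mixing the $Q$-coordinates of two of its members. So a line is the product of its projections to the $Q$-coordinates.

Let $\rho_j$ denote the distance in the $j$th $Q$-coordinate. Consider $u=(a,x)$, $v=(b,x)$, $u'=(a,x')$ and $v'=(b,x')$. Both $v$ and $u'$ are between $u$ and $v'$, and both $u$ and $v'$ are between $v$ and $u'$. Hence
\begin{align*}
\rho_j(u,v)+\rho_j(v,v')&=\rho_j(u,u')+\rho_j(u',v'),\\
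\rho_j(u,v)+\rho_j(u,u')&=\rho_j(v,v')+\rho_j(u',v').
\end{align*}
Adding these gives $\rho_j(u,v)=\rho_j(u',v')$. Write $a\equiv_jb$ if $(a,x)$ and $(b,x)$ have the same $j$th $Q$-coordinate. We have shown that this relation does not depend on $x$, and that the natural map $X_i\to\prod_j(X_i/{\equiv_j})$ is a bijection. The same argument applies to the side $Y$, and in the unsided case it gives the same relations.

\paragraph{Factorizing $P_i$}
We check that these bijections factorize $P_i$ as a target. Choose $x$ and $y$ that are adjacent in all other $P$-coordinates. The matrix of $P_i$ has entries $A[(a,x),(b,y)]$. In $Q$-coordinates this is a product over $j$ of $0/1$ values that depend only on the $\equiv_j$-classes of $a$ and $b$. So the matrix of $P_i$ is a Kronecker product of $0/1$ matrices. Their supports are the projections of its support, so they have no zero rows or columns and are symmetric in the unsided case.

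Restricting $w$ to a line shows that, on each side, the weight function of $P_i$ is a product over $j$ times a constant. We absorb this constant into one factor. Finally, for any list, choose $x$ with all coordinates in the corresponding lists, which are non-empty. Restricting to this line shows that the list of $P_i$ is a product set.

Since $P_i$ is prime, exactly one of these factors is non-trivial. Call its index $\pi(i)$. Changing the $i$th $P$-coordinate then changes only the $Q$-coordinate $\pi(i)$. Every $Q_j$ is non-trivial, so $\pi$ is surjective and $s\geq t$. By symmetry $s=t$, and $\pi$ is a bijection. Thus the $Q$-coordinate $\pi(i)$ is a function $\phi_i$ of the $i$th $P$-coordinate alone, and $\phi_i$ is a bijection because $\phi$ is.\qed

\subsection{Proof of Lemma~\ref{lem:prog}}
\paragraph{Changing the alphabet}
Let $q,q'\geq2$ and $q^a\leq(q')^b$. Split the registers of a $q$-program into groups of size $a$, padding the last group with registers that a gate forces to have value $1$. Encode the values of each group injectively in $b$ registers over $[q']$. Extend each gate by the identity to the groups that it meets, and set its entries to $0$ on strings that are not encodings. This gives a $q'$-program of width $b\lceil k/a\rceil$ with the same value, over a fixed finite set of matrices. So $\beta(q)\leq\beta(q')^{b/a}$. Letting $b/a$ tend to $\log q/\log q'$ and using symmetry, we get $\beta(q)=\beta(2)^{\log_2q}$. It remains to show that $\beta(2)=2^{s_p}$, for which we use the register values $0$ and $1$.

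\paragraph{From formulas to programs}
Given a path decomposition of width $k$, assign the variables to $k+1$ registers so that variables in a common bag get different registers. Add one extra register, and begin by forcing all registers to $0$. We introduce a variable by a gate that allows $0\to0$ and $0\to1$, and forget it by a gate that allows $0\to0$ and $1\to0$. Every clause is contained in a bag. At that bag we accumulate the disjunction of its literals in the extra register, one literal at a time, and then apply a gate that only allows $1\to0$. The value is the number of satisfying assignments, so $2^{s_p}\leq\beta(2)$.

\paragraph{From programs to formulas}
By clearing denominators or choosing representatives, we may assume that the matrices have integer entries. We use variables for the initial values of the registers and for a sign bit, initially $0$. Each gate gets new variables for its outputs and for the updated sign bit, and $O(1)$ auxiliary variables. A constraint of constant size ensures that a transition with entry $x$ has exactly $|x|$ extensions to the auxiliary variables, and flips the sign bit exactly if $x<0$. The resulting CNF formula has pathwidth $k+O(1)$. The value of the program is the difference between the numbers of satisfying assignments with final sign bit $0$ and $1$. So $\beta(2)\leq2^{s_p}$.

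\paragraph{The hypotheses}
Clearly $s_0<1$ contradicts the pw-SETH. Suppose that $s_p<1$ for a prime $p$. Give the $n$ variables of a formula independent uniform weights in $[2n]$. If the formula is satisfiable, then by the Isolation Lemma~\cite{MVV} it has a unique satisfying assignment of minimum weight with probability at least $1/2$. For each $0\leq t\leq2n^2$, we count modulo $p$ the satisfying assignments of weight $t$, and accept if some count is non-zero. The weight is checked by a running sum along the path decomposition. Each update of this sum is a constraint on $O(\log n)$ variables that determines the new ones. So the formula keeps polynomial size and its pathwidth grows by $O(\log n)$. This contradicts the randomized pw-SETH.\qed

\section{Proofs omitted from Section~\ref{sec:lower}}\label{app:lower}
Throughout this section, $p=0$.

\subsection{Proof of Lemma~\ref{lem:interp}}
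Applying Theorem~\ref{thm:gadget} to one type at a time, we see that no non-zero polynomial vanishes on the profiles of all systems. Profiles are non-negative. Call a system \emph{positive} if its profile has no zero entry. No non-zero polynomial vanishes on all positive systems either, since its product with all variables would vanish on every system.

Fix positive systems $\Delta_1,\dots,\Delta_b$ such that the real vectors $\log z(\Delta_i)$ span the same space as the vectors $\log z(\Delta)$ of all positive systems. For exponent vectors $e\neq e'$, the polynomial $z^e-z^{e'}$ is non-zero on some positive system. Hence $\langle e-e',\log z(\Delta_i)\rangle\neq0$ for some $i$.

For a positive integer $u$, let $\Delta^{(u)}$ be obtained by gluing, type by type, $u^i$ copies of $\Delta_i$ for each $i\in[b]$. By~\eqref{eq:mult}, $\langle e-e',\log z(\Delta^{(u)})\rangle$ is a non-zero real polynomial in $u$ of degree at most $b$. Let $E=D^{O(1)}$ be the number of monomials of degree at most $D$. For some $u\leq bE^2+1$, these monomials take pairwise distinct positive values $\theta_e=z(\Delta^{(u)})^e$. The values are rationals of polynomial bit length, so we can find such a $u$ by trying all candidates.

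For $t\in[E]$, let $\Sigma_t$ be glued from $t$ copies of $\Delta^{(u)}$, so that $z(\Sigma_t)^e=\theta_e^t$. We solve the Vandermonde system $\sum_{t=1}^E\lambda_t\theta_e^t=f^e$, with one equation for each monomial. The required identity then holds for all monomials of degree at most $D$, and by linearity for all $Q$.\qed

\subsection{Remaining details of the proof of Theorem~\ref{thm:lower}}
Let $G$ be one of the graphs in the cutwidth reduction for $p=0$. We compute $Z_C(G;c)$ from graphs of cutwidth $k+O(1)$, using the thickening and stretching technique of Dyer and Greenhill~\cite{DG}.

Let $A$ and $w$ be the matrix and weights of $C$. A \emph{bundle} consists of $b$ paths of length two with common ends. If its ends are sent to $x,x'\in X$, it contributes
\[
K[x,x']=\Big(\sum_{y\in Y}w(y)A[x,y]A[x',y]\Big)^b.
\]
The weights are positive and no two rows of $A$ are proportional. By the Cauchy--Schwarz inequality, the matrix with entries $K[x,x']/\sqrt{K[x,x]K[x',x']}$ tends to the identity as $b\to\infty$. Fix $b$ such that $K$ and its analogue on $Y$ are positive definite. Let $W$ be the diagonal matrix of weights on the side in question. Then $KW$ is similar to $W^{1/2}KW^{1/2}$, so it is diagonalizable with positive eigenvalues.

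List the pieces of $G$ gate by gate. For $\ell\geq1$ we define a connected gadget $G_\ell$ as follows. Every piece gets private copies of its terminals. Any two consecutive copies $v,v'$ of the same frame vertex or port are joined by a \emph{chain} of $\ell$ bundles in series. Wires are attached to the first copies of their ends, and the first copies of the frame vertices are the terminals of $G_\ell$.

Every chain joins two consecutive pieces. We order the vertices piece by piece, and after each piece we list the $O(1)$ chains to the next piece, one after the other. Every cut is then crossed by $k+O(1)$ wires and $O(1)$ other edges.

Let $y_\ell=Z_C(G_\ell;c)$. A chain from $v$ to $v'$, together with the weight of $v'$, contributes $(KW)^\ell[\phi(v),\phi(v')]$. Substituting $\ell=0$ in this expression identifies all copies of a vertex and counts its weight as in $G$, so it gives $y_0=Z_C(G;c)$. After diagonalizing, we obtain
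\[
y_\ell=\sum_\theta\alpha_\theta\,\theta^\ell\qquad\text{for all }\ell\geq0.
\]
Here $\theta$ ranges over the distinct products of $n$ eigenvalues, where $n$ is the number of chains. There are at most $E=(n+1)^{|V(C)|}$ such products, and all are positive.

Given $y_1,\dots,y_{2E}$, we compute any solution $\gamma$ of the rational linear system
\[
y_\ell=\sum_{i=1}^E\gamma_i\,y_{\ell+i}\qquad(\ell=1,\dots,E).
\]
The coefficients of $\prod_\theta(1-x/\theta)$ provide a real solution, so a rational one exists. For any solution, the sequence $y_\ell-\sum_i\gamma_iy_{\ell+i}$ is a combination of the at most $E$ sequences $\theta^\ell$ and vanishes for $\ell=1,\dots,E$. By the Vandermonde determinant it also vanishes for $\ell=0$. Thus $Z_C(G;c)=\sum_i\gamma_iy_i$, which completes the reduction.\qed

\end{document}
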